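\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{A Simpler Linear-Time Approximation Scheme for\\
$k$-Means Clustering of Affine Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cho and Oh~[ISAAC'21]
that $k$-means clustering of incomplete data has a linear-time approximation
scheme. The input consists of $n$ points in $d$ dimensions, each missing at
most $\Delta$ entries, or equivalently of $n$ axis-parallel affine subspaces of
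dimension at most $\Delta$. Our algorithm branches between two operations:
sampling a single point, and discarding the cheaper half of the remaining
points. It finds a $(1+\epsilon)$-approximate solution in
$(2k/\epsilon)^{O(k(\Delta+1)/\epsilon)}\,dn$ time. Compared with the bound of
Cho and Oh, the dependence of the exponent on $k$ falls from $k^2$ to
$k\log k$, and its dependence on $\Delta$ becomes linear.
\end{abstract}

\section{Introduction}

The $k$-means problem asks for $k$ centers that minimize the total squared
distance from the input points to their nearest centers. It is a standard way
to summarize a table of numerical records. Real tables often have blank cells,
and one would like to cluster their rows without first inventing values for
the blanks.

Gao, Langberg and Schulman~\cite{GLS} proposed to identify a record with the
set of all its completions. This set is an axis-parallel affine subspace, and
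its distance to a center is measured on the known coordinates only. Such
distances violate the triangle inequality, on which the analysis of many
clustering algorithms rests. Nevertheless, Lee and Schulman~\cite{LS} found an
approximation scheme for $k$-center in this model that takes $O(nd)$ time for
fixed $k$, $\Delta$ and $\epsilon$.

For $k$-means, the first scheme for general $\Delta$ is due to Eiben et
al.~\cite{EFG} and takes
$2^{O(\frac{\Delta^7k^3}{\epsilon}\log\frac{k\Delta}{\epsilon})}dn^2$ time. Cho
and Oh~\cite{CO} then achieved linear time. Their main theorem states that, for
$\Delta\ge1$, a $(1+\epsilon)$-approximate solution can be found with
probability $1/2$ in time
\begin{equation}\label{eq:CO}
2^{O(\max\{\Delta^4k(\log\Delta+k),\ \frac{\Delta k}{\epsilon}(\log\frac1\epsilon+k)\})}\,dn .
\end{equation}
The purpose of this paper is to prove that theorem more simply.

\paragraph{Related work.}
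For complete points, Kumar, Sabharwal and Sen~\cite{KSS} obtained a
linear-time scheme from the sampling lemma of Inaba, Katoh and Imai~\cite{IKI}.
Ackermann, Bl\"omer and Sohler~\cite{ABS} extended it to nonmetric distances
with a simpler and sharper analysis. A running time of
$2^{\tilde O(k/\epsilon)}dn$ is known for complete points~\cite{ABS,JKY}, and
Karthik and Minzer~\cite{KM} give a conditional lower bound with nearly the
same exponent. For incomplete points, Braverman et al.~\cite{BJKW} reach
near-linear time by building a coreset and running the algorithm of~\cite{EFG}
on it.

\paragraph{Our results.}
For every $\Delta\ge0$ and $0<\epsilon\le1$, we find a
$(1+\epsilon)$-approximate solution with probability at least $1/2$ in time
\[
2^{O(\frac{k(\Delta+1)}{\epsilon}\log\frac{2k}{\epsilon})}\,dn
\]
(Theorem~\ref{thm:main}). For $\Delta\geq1$, this exponent is already bounded by
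the second term of the maximum in~\eqref{eq:CO}. The proof uses no result from
the clustering literature. Its only outside ingredients are Markov's
inequality and linear-time median selection.

\section{Preliminaries}

Write $[k]=\{1,\dots,k\}$ and $\mathbb H^d=(\mathbb R\cup\{\otimes\})^d$, where
$\otimes$ marks a missing entry. For $p\in\mathbb H^d$, let
$\dom(p)=\{j\in[d]:p_j\ne\otimes\}$. The point $p$ is \emph{$\Delta$-missing} if
$|\dom(p)|\ge d-\Delta$. Logarithms are binary. As usual, an arithmetic
operation or a uniform draw from an array takes unit time.

\paragraph{Distance to a partial center.}
The squared distance between $p,u\in\mathbb H^d$ is
\[
\cost(p,u)=\sum_{j\in\dom(p)\cap\dom(u)}(p_j-u_j)^2 .
\]
We say that $u$ \emph{covers} $p$ if $\dom(p)\subseteq\dom(u)$. In that case,
filling in missing entries of $u$ does not change $\cost(p,u)$.

\paragraph{The $k$-means clustering problem.}
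The input is a set $P\subset\mathbb H^d$ of $n$ points, all $\Delta$-missing.
The cost of a tuple $\mathcal C=(c_1,\dots,c_k)$ of centers in $\mathbb R^d$ is
$\cost(P,\mathcal C)=\sum_{p\in P}\min_t\cost(p,c_t)$, and $\opt$ is the least
possible cost. We fix optimal centers $c_1^*,\dots,c_k^*$ and a corresponding
partition $P_1^*,\dots,P_k^*$ of $P$. With
$P^*_{t,j}=\{p\in P_t^*:j\in\dom(p)\}$, we have
\begin{equation}\label{eq:opt}
\opt=\sum_{t\in[k]}\sum_{j\in[d]}\sum_{p\in P^*_{t,j}}\bigl(p_j-(c_t^*)_j\bigr)^2 .
\end{equation}

\paragraph{Sampling.}
Inaba et al.~\cite{IKI} showed that the mean of $m$ independent uniform samples
from a set is, in expectation, a $(1+1/m)$-approximate center for it. We need
a version in which the set may shrink after each sample, in a way that depends
on the samples drawn so far.

\begin{lemma}\label{lem:sampling}
Let $X$ be a finite multiset of reals, let $c\in\mathbb R$, and put
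$V=\sum_{q\in X}(q-c)^2$. Let $X\supseteq Q_1\supseteq\dots\supseteq Q_m$ be
random multisets and $x_1,\dots,x_m$ random reals. Suppose that, conditioned on
$Q_i$ and $x_1,\dots,x_{i-1}$, the value $x_i$ is uniform on $Q_i$ (with $x_i=0$
if $Q_i=\emptyset$). Then $\bar x=(x_1+\dots+x_m)/m$ satisfies
\[
\E\Bigl[\sum_{q\in Q_m}(q-\bar x)^2\Bigr]\le\Bigl(1+\frac1m\Bigr)V .
\]
\end{lemma}

\begin{proof}
Let $s_0=\Phi_0=0$, and for $i\in[m]$ let $s_i=x_1+\dots+x_i$,
\[
\Phi_i=\sum_{q\in Q_i}(s_i-iq)^2,\qquad
\Psi_i=\sum_{q\in Q_i}\bigl(s_{i-1}-(i-1)q\bigr)^2 .
\]
Since the sets are nested, $\Psi_i\le\Phi_{i-1}$.

Condition on $Q_i$ and $x_1,\dots,x_{i-1}$, and write $\E_i$ for the conditional
expectation. If $Q_i=\emptyset$, then $\Phi_i=\Psi_i=0$. Otherwise, translate
the real line so that $Q_i$ has mean zero; this changes none of $\Phi_i$,
$\Psi_i$ and $V$. Put $N=|Q_i|$ and $V_i=\sum_{q\in Q_i}q^2$. Then
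$V_i\le\sum_{q\in Q_i}(q-c)^2\le V$. Also $\E_i[x_i]=0$ and $\E_i[x_i^2]=V_i/N$,
so
\[
\E_i[\Phi_i]=N\,\E_i[s_i^2]+i^2V_i=Ns_{i-1}^2+(i^2+1)V_i,
\qquad
\Psi_i=Ns_{i-1}^2+(i-1)^2V_i .
\]
In both cases $\E_i[\Phi_i]\le\Psi_i+2iV$, and hence
$\E[\Phi_i]\le\E[\Phi_{i-1}]+2iV$. Summing over $i$ gives
$\E[\Phi_m]\le m(m+1)V$. The sum in the statement is $\Phi_m/m^2$.
\end{proof}

\section{Overview of the Algorithm}

\paragraph{Sketches of~\cite{KSS} and~\cite{ABS}.}
These algorithms keep a set $R$ of unassigned points. When a cluster with no
center yet fills a constant fraction of $R$, a batch of random points yields a
center for it. When there is no such cluster, the half of $R$ nearest to the
known centers is pruned. Ackermann et al.\ observed that the few points pruned
by mistake can be charged to the many farther points pruned next. Since it is
not known which case applies, both are tried recursively.

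\paragraph{Sketches of~\cite{EFG} and~\cite{CO}.}
With missing entries, a batch may say nothing about some coordinates. Eiben
et al.\ therefore maintain partial centers. A first sampling step fixes all
but $\Delta$ coordinates of a center, and later steps fix the rest. Cho and Oh
use a separate sampling lemma for each of these two kinds of step. To prune,
they divide $R$ into as many as $2^k-1$ classes, according to which partial
centers cover a point, and halve the largest class. Points covered by every
center are removed by another rule. They then apply the charging argument
of~\cite{ABS} to each class and each interval between two sampling steps, and
combine the resulting bounds.

\paragraph{Comparison with Cho and Oh~\cite{CO}.}
We keep the recursion and the charging idea of~\cite{KSS,ABS} and the partial
centers of~\cite{EFG}. From~\cite{CO} we take the use of that charging idea
for covered points, the term \emph{stray point}, and the plan of first analyzing
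an idealized algorithm. The simplification comes from two changes.

First, we sample one point at a time, and each coordinate of a center is the
mean of the first $m$ values that it receives. There is only one kind of
sampling step, and no coordinate has to be chosen. The $m$ values may come from
different sets $R$, but Lemma~\ref{lem:sampling} shows that this costs nothing.

Second, we treat a center as infinitely far from every point it does not
cover. This puts all of $R$ in a single order, and pruning always halves $R$
itself. The classes disappear, and one charging argument handles the whole
execution.

\section{For $k$-Means Clustering}

Fix $0<\epsilon\le1$, and set
\[
m=\lceil5/\epsilon\rceil,\qquad L=k(\Delta+1)m .
\]
We maintain a set $R\subseteq P$ and a table $\mathcal A$ with a list $A_{t,j}$
of at most $m$ reals for each $t\in[k]$ and $j\in[d]$. A list with $m$ entries is
\emph{full}. The table defines partial centers $u_1,\dots,u_k\in\mathbb H^d$:
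the entry $(u_t)_j$ is the mean of $A_{t,j}$ if that list is full, and is
$\otimes$ otherwise. The current \emph{price} of a point $p$ is
\[
\price(p)=\min\{\cost(p,u_t): u_t\text{ covers }p\},\qquad\text{where }\min\emptyset=\infty .
\]
The state changes through phases of two types.

\paragraph{Sampling phase.}
A point $p\in R$ is \emph{fed} to an index $t\in[k]$. That is, for each
$j\in\dom(p)$ such that $A_{t,j}$ is not full, we append $p_j$ to $A_{t,j}$. The
point stays in $R$.

\paragraph{Pruning phase.}
The \emph{cheaper half} of $R$ consists of its $\lceil|R|/2\rceil$ points of
lowest price, with ties broken by input order. These points are removed from
$R$, and each of them \emph{pays} its current price.

\medskip
A \emph{run} is a sequence of phases that starts with $R=P$ and empty lists,
and ends when $R=\emptyset$. Its \emph{outcome} is the pair $(v,\mathcal C)$,
where $v$ is the total amount paid and $\mathcal C$ consists of the final
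partial centers with every $\otimes$ replaced by $0$. Full lists never change,
so a point that pays a finite price pays its squared distance to some center of
$\mathcal C$. Thus every run satisfies
\begin{equation}\label{eq:valid}
\opt\le\cost(P,\mathcal C)\le v .
\end{equation}

\subsection{Algorithm Using a Membership Oracle}

Suppose for now that an oracle tells us the optimal cluster of each point. A
point $p\in P_t^*$ is \emph{ready} if $u_t$ covers it, and is \emph{waiting}
otherwise. For a ready point $p\in P_t^*$, put $z(p)=\cost(p,u_t)$. Once $p$ is
ready, it stays ready, $z(p)$ never changes, and $\price(p)\le z(p)$.
Algorithm~\ref{alg:ideal} samples a waiting point when such points are common,
and prunes when they are rare.

\begin{algorithm}[ht]
\DontPrintSemicolon
$R\gets P$, and all lists are empty\;
\While{$R\ne\emptyset$}{
  $W\gets$ the set of waiting points of $R$\;
  \eIf{$|W|\ge|R|/(10m)$}{
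    Draw $p$ uniformly from $W$, and feed it to the index $t$ with $p\in P_t^*$\;
  }{
    Remove the cheaper half of $R$, paying its prices\;
  }
}
\KwRet{the outcome $(v,\mathcal C)$}\;
\caption{\textsf{Idealized $k$-Means}}\label{alg:ideal}
\end{algorithm}

\subsection{Analysis of the Approximation Factor}

Algorithm~\ref{alg:ideal} terminates, since each phase lengthens a list or
shrinks $R$. The next lemma is the only place where we use that the points are
$\Delta$-missing.

\begin{lemma}\label{lem:count}
Every run of Algorithm~\ref{alg:ideal} has at most $L$ sampling phases.
\end{lemma}

\begin{proof}
Fix a run and an index $t$. Order the coordinates $j$ by the time at which
$A_{t,j}$ becomes full, placing the lists that never do so last and breaking
ties arbitrarily. Let $J$ consist of the last $\min\{d,\Delta+1\}$ coordinates.

Suppose that $p$ is about to be fed to $t$. Since $p$ is waiting, $A_{t,i}$ is
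not full for some $i\in\dom(p)$. Hence $A_{t,j}$ is not full either, where $j$ is
the last coordinate of $\dom(p)$ in our order. As $p$ misses at most $\Delta$
coordinates, $j\in J$. So each feeding to $t$ lengthens one of the lists
$A_{t,j}$ with $j\in J$, which can happen at most $(\Delta+1)m$ times.
\end{proof}

Call a point \emph{stray} if it is still waiting when it is removed from $R$.
Let $Z$ be the sum of $z(p)$ over all non-stray points. These points pay at
most $Z$ in total.

\subsubsection{Cost of the Stray Points}

\begin{lemma}\label{lem:stray}
In every run of Algorithm~\ref{alg:ideal}, the stray points pay at most $Z/m$
in total.
\end{lemma}

\begin{proof}
Consider a pruning phase that removes a stray point. Let $R$ and $W$ be the
sets at the start of this phase, and let $r=|R|$. Then $1\le|W|<r/(10m)$, so
$r>10$ and there is a later pruning phase. The next one removes a set $B'$ of
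$\lceil\lfloor r/2\rfloor/2\rceil\ge(r-1)/4\ge r/5$ points. The set $G=B'-W$
satisfies
\[
|G|\ge r/5-r/10=r/10>m|W| .
\]
The points of $G$ are already ready in the present phase, so they are not
stray. They also survive this phase. Thus, at present prices, every point $p$
removed now and every $q\in G$ satisfy $\price(p)\le\price(q)\le z(q)$. The
stray points removed now lie in $W$, so together they pay at most
\[
|W|\cdot\min_{q\in G}z(q)\le\frac1m\sum_{q\in G}z(q).
\]
Different pruning phases have disjoint sets $B'$, and hence disjoint sets $G$.
Summing over the phases proves the lemma.
\end{proof}

\subsubsection{Cost of the Non-Stray Points}

\begin{lemma}\label{lem:nonstray}
$\E[Z]\le(1+1/m)\,\opt$.
\end{lemma}

\begin{proof}
Fix $t$ and $j$, and let $X$ be the multiset of $j$-th entries of the points of
$P^*_{t,j}$. If $A_{t,j}$ ever receives an $i$-th entry, call it $x_i$, and let
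$Q_i$ be the multiset of $j$-th entries of the points of $R\cap P^*_{t,j}$ at
that moment. Otherwise let $Q_i=\emptyset$ and $x_i=0$. Since $R$ only shrinks,
$X\supseteq Q_1\supseteq\dots\supseteq Q_m$.

To check the remaining hypothesis of Lemma~\ref{lem:sampling}, condition on the
entire history before a sampling phase that starts with $|A_{t,j}|=i-1<m$. As
this list is not full, $R\cap P^*_{t,j}\subseteq W$. The phase lengthens the
list exactly when the point drawn lies in $R\cap P^*_{t,j}$. If we condition on
this as well, the point is uniform on $R\cap P^*_{t,j}$, and so $x_i$ is uniform
on $Q_i$. As the history varies, these conditions partition the event
$Q_i\ne\emptyset$, and each of them determines $Q_i$ and $x_1,\dots,x_{i-1}$.
The hypothesis follows.

Let $Z_{t,j}$ be the sum of $(p_j-(u_t)_j)^2$ over the non-stray points
$p\in P^*_{t,j}$, taken at the end of the run. Such a point was ready when it
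was removed, so it was still in $R$ when $A_{t,j}$ became full and $(u_t)_j$
became $\bar x$. Therefore $Z_{t,j}\le\sum_{q\in Q_m}(q-\bar x)^2$.
Lemma~\ref{lem:sampling} with $c=(c_t^*)_j$ gives
\[
\E[Z_{t,j}]\le\Bigl(1+\frac1m\Bigr)\sum_{p\in P^*_{t,j}}\bigl(p_j-(c_t^*)_j\bigr)^2 .
\]
Since $Z=\sum_{t,j}Z_{t,j}$, the lemma follows from~\eqref{eq:opt}.
\end{proof}

\begin{lemma}\label{lem:factor}
With probability at least $1/2$, the outcome of Algorithm~\ref{alg:ideal} has
$v\le(1+\epsilon)\opt$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:stray} and~\ref{lem:nonstray},
\[
\E[v]\le(1+1/m)\E[Z]\le(1+\epsilon/5)^2\,\opt\le(1+\epsilon/2)\,\opt .
\]
Apply Markov's inequality to $v-\opt$, which is nonnegative
by~\eqref{eq:valid}. (If $\opt=0$, then $v=0$ with probability one.)
\end{proof}

\subsection{Algorithm without the Oracle}

Algorithm~\ref{alg:main} draws from $R$ instead of $W$, and it tries both types
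of phase and every index $t$. The initial call has empty lists, $R=P$, $v=0$ and
$\ell=L$. Every call uses fresh randomness. Each root-to-leaf path of the
recursion tree is a run, and the algorithm returns an outcome with the smallest
$v$ among these runs.

\begin{algorithm}[ht]
\DontPrintSemicolon
\If{$R=\emptyset$}{
  \KwRet{$(v,\mathcal C)$, where $\mathcal C$ is $(u_1,\dots,u_k)$ with every $\otimes$ replaced by $0$}\;
}
$B\gets$ the cheaper half of $R$\;
$\mathcal E\gets\{\textsf{$k$-Means}(\mathcal A,\ R-B,\ v+\sum_{p\in B}\price(p),\ \ell)\}$\;
\If{$\ell>0$}{
  Draw $p$ uniformly from $R$\;
  \ForEach{$t\in[k]$}{
    $\mathcal A'\gets$ a copy of $\mathcal A$ in which $p$ is fed to $t$\;
    Add $\textsf{$k$-Means}(\mathcal A',R,v,\ell-1)$ to $\mathcal E$\;
  }
}
\KwRet{a pair in $\mathcal E$ whose first component is smallest}\;
\caption{$\textsf{$k$-Means}(\mathcal A,R,v,\ell)$}\label{alg:main}
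\end{algorithm}

\begin{lemma}\label{lem:success}
With probability at least $\frac12(10m)^{-L}$, the outcome returned by
Algorithm~\ref{alg:main} has $v\le(1+\epsilon)\opt$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a possible run of Algorithm~\ref{alg:ideal}, and let $R_i$ and
$W_i$ be the sets $R$ and $W$ at the start of its $i$-th sampling phase. Its
probability is $\pi(\sigma)=\prod_i1/|W_i|$. By Lemma~\ref{lem:count}, the
product has at most $L$ factors. In particular, the successive decisions of
$\sigma$ (prune, or feed to $t$) specify a root-to-leaf path in the recursion
tree of Algorithm~\ref{alg:main}.

Let $F_\sigma$ be the event that, at every sampling phase along this path,
Algorithm~\ref{alg:main} draws the same point as $\sigma$. If $F_\sigma$ occurs,
then the path is the run $\sigma$. Since $|W_i|\ge|R_i|/(10m)$,
\[
\Pr[F_\sigma]=\prod_i\frac1{|R_i|}\ge(10m)^{-L}\,\pi(\sigma).
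\]
Two different runs of Algorithm~\ref{alg:ideal} agree until some sampling phase
in which they draw different points. Their paths reach the same call there, and
that call draws only one point. Hence the events $F_\sigma$ are disjoint. Sum
over the runs $\sigma$ with $v\le(1+\epsilon)\opt$ and apply
Lemma~\ref{lem:factor}.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} takes $O((4k)^{L+1}k^2dn)$ time.
\end{lemma}

\begin{proof}
Store each list as its length and its sum, and find $B$ by linear-time
selection. A call with $R\ne\emptyset$ then takes $O(k^2d|R|)$ time outside its
recursive calls. A call with $R=\emptyset$ takes $O(kd)$ time, which we charge
to its parent.

Let $T(r,\ell)$ be the sum of $|R|$ over all calls in a recursion tree whose root
has $|R|=r$ and last argument $\ell$. With $T(0,\ell)=T(r,-1)=0$, we have
\[
T(r,\ell)=r+T(\lfloor r/2\rfloor,\ell)+k\,T(r,\ell-1).
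\]
By induction, $T(r,\ell)\le(4k)^{\ell+1}r$: the three terms on the right are at
most $\frac14$, $\frac12$ and $\frac14$ of this bound, respectively.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge1$, $\Delta\ge0$ and $0<\epsilon\le1$. There is a randomized algorithm
that takes a set $P$ of $n$ $\Delta$-missing points in $\mathbb H^d$, runs in time
\[
2^{O(\frac{k(\Delta+1)}{\epsilon}\log\frac{2k}{\epsilon})}\,dn,
\]
and with probability at least $1/2$ returns $k$ centers $\mathcal C$ in
$\mathbb R^d$ with $\cost(P,\mathcal C)\le(1+\epsilon)\opt$. For $\Delta\ge1$, this
running time is within the bound~\eqref{eq:CO}.
\end{theorem}

\begin{proof}
Execute Algorithm~\ref{alg:main} independently $2(10m)^L$ times, and keep an
outcome $(v,\mathcal C)$ with the smallest $v$. By Lemma~\ref{lem:success}
and~\eqref{eq:valid}, we have $\cost(P,\mathcal C)\le v\le(1+\epsilon)\opt$ with
probability at least $1-1/e>1/2$. The clusters themselves are obtained in
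$O(kdn)$ time by assigning each point to its nearest center.

By Lemma~\ref{lem:time}, the total time is $O((40km)^Lk^3dn)$. This is the
stated bound, because $m=O(1/\epsilon)$ and $L=k(\Delta+1)m$. Finally,
$\log(2k)\le k$, so for $\Delta\ge1$,
\[
\frac{k(\Delta+1)}{\epsilon}\log\frac{2k}{\epsilon}
\le\frac{2\Delta k}{\epsilon}\Bigl(\log\frac1\epsilon+k\Bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{ABS}
M.~R. Ackermann, J.~Bl\"omer, and C.~Sohler.
Clustering for metric and nonmetric distance measures.
\emph{ACM Transactions on Algorithms}, 6(4):59:1--59:26, 2010.

\bibitem{BJKW}
V.~Braverman, S.~H.-C. Jiang, R.~Krauthgamer, and X.~Wu.
Coresets for clustering with missing values.
In \emph{NeurIPS}, 2021. arXiv:2106.16112.

\bibitem{CO}
K.~Cho and E.~Oh.
Linear-time approximation scheme for $k$-means clustering of axis-parallel
affine subspaces.
In \emph{ISAAC}, LIPIcs 212, pages 46:1--46:13, 2021. arXiv:2106.14176.
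References in the text are to the arXiv version.

\bibitem{EFG}
E.~Eiben, F.~V. Fomin, P.~A. Golovach, W.~Lochet, F.~Panolan, and K.~Simonov.
EPTAS for $k$-means clustering of affine subspaces.
In \emph{SODA}, 2021. arXiv:2010.09580.

\bibitem{GLS}
J.~Gao, M.~Langberg, and L.~J. Schulman.
Analysis of incomplete data and an intrinsic-dimension Helly theorem.
\emph{Discrete \& Computational Geometry}, 40(4):537--560, 2008.

\bibitem{IKI}
M.~Inaba, N.~Katoh, and H.~Imai.
Applications of weighted Voronoi diagrams and randomization to variance-based
$k$-clustering.
In \emph{SoCG}, pages 332--339, 1994.

\bibitem{JKY}
R.~Jaiswal, M.~Kumar, and P.~Yadav.
Improved analysis of $D^2$-sampling based PTAS for $k$-means and other
clustering problems.
\emph{Information Processing Letters}, 115(2):100--103, 2015.

\bibitem{KM}
Karthik C.~S. and D.~Minzer.
Almost optimal lower bounds under Almost ETH for approximating Euclidean
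$k$-means.
arXiv:2611.14892, 2026.

\bibitem{KSS}
A.~Kumar, Y.~Sabharwal, and S.~Sen.
Linear-time approximation schemes for clustering problems in any dimensions.
\emph{Journal of the ACM}, 57(2):5:1--5:32, 2010.

\bibitem{LS}
E.~Lee and L.~J. Schulman.
Clustering affine subspaces: hardness and algorithms.
In \emph{SODA}, 2013.

\end{thebibliography}

\end{document}
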